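\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Pre}{\mathcal P}

\begin{document}
\title{The extended Bloch group and $K_3$ via $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zickert's theorem that the extended Bloch group of a number field $F$ is naturally isomorphic to $K_3^{\ind}(F)$. We identify both groups with the same subgroup of $\B(F)\times\C/4\pi^2\Z$. The only cocycle needed is the one for $2\times2$ matrices. A Gysin sequence and the rigidity of the Cheeger--Chern--Simons class replace the higher rank cocycles of the original proof, and a binary dihedral group accounts for the roots of unity.
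\end{abstract}

\maketitle

\section{Introduction}
Neumann~\cite{Neumann} refined the Bloch group $\B(\C)$ by recording, along with each cross-ratio $z$, logarithms of $z$ and $1-z$. The resulting extended Bloch group $\widehat\B(\C)$ carries a dilogarithm with values in $\C/4\pi^2\Z$. By work of Dupont--Zickert~\cite{DZ} and Goette--Zickert~\cite{GZ}, this dilogarithm computes the Cheeger--Chern--Simons class $\hat c_2$ on $H_3(\SL(2,\C))$.

For a field $F$ of characteristic zero, Suslin~\cite{Suslin} constructed an exact sequence
\[0\to\widetilde{\mu_F}\to K_3^{\ind}(F)\to\B(F)\to0,\]
in which $\widetilde{\mu_F}$ is an extension of the group $\mu_F$ of roots of unity by $\Z/2\Z$. Zickert~\cite{Zickert} gave an algebraic version $\widehat\B(F)$ of Neumann's group and showed that, for number fields, it recovers all of $K_3^{\ind}(F)$. The purpose of this paper is to give a simpler proof of his result.

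\begin{thm}[Zickert~\cite{Zickert}]\label{mainthm}
Let $F$ be a number field or, more generally, a field that embeds in $\C$ and for which $\mu_F$ is finite and $F^*/\mu_F$ is free abelian. There is an isomorphism
\[\widehat\lambda\colon K_3^{\ind}(F)\cong\widehat\B(F)\]
which is natural for embeddings of such fields, and in particular Galois equivariant. It lifts Suslin's map to $\B(F)$, and at every complex embedding it carries the regulator to the dilogarithm.
\end{thm}

The proof in \cite{Zickert}, which is the only earlier one we know, writes down a cocycle on $\SL(3,F)$ in terms of flags. It checks that the resulting map is independent of the choice of logarithms and compatible with the one for $\SL(2,F)$. It then appeals to the analogous construction for all $\SL(n,F)$, carried out by Garoufalidis--Thurston--Zickert~\cite{GTZ}. A separate computation shows that $\widehat\B(F)$ does not depend on the choices in its definition.

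We avoid all of these steps. Both $K_3^{\ind}(F)$ and the extended Bloch group map to $\B(F)\times\C/4\pi^2\Z$, and we show that the two maps are injective and have the same image. In Section~\ref{kernelsection} we bound the kernel of the projection to $\B(F)$. In Section~\ref{cocyclesection} we observe that the formula of Dupont--Zickert defines a cocycle on the group of invertible $2\times2$ matrices equipped with a logarithm of the determinant. By rigidity, this cocycle still computes $\hat c_2$. In Section~\ref{Ksection} a Gysin sequence shows that this group accounts for all of $K_3^{\ind}(F)$, and a finite subgroup of order $2|\mu_F|$ gives injectivity. Independence of choices then follows formally.

The results we quote are stated in Section~\ref{prelim}. They are Suslin's theorems and the formula for $\hat c_2$ on $\SL(2,\C)$, on which \cite{Zickert} also rests, together with two classical properties of $\hat c_2$. Unlike \cite{Zickert}, we do not need the isomorphisms $K_3^{\ind}(\C)\cong H_3(\SL(2,\C))\cong\widehat\B(\C)$ of Sah~\cite{Sah} and Goette--Zickert~\cite{GZ}.

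\begin{remark}
Two elementary computations are retained from earlier work, and we prove both in full. Lemma~\ref{kernel} condenses \cite[Section~3]{Zickert}, which follows \cite{Neumann} and \cite{GZ}. The two identities in the proof of Lemma~\ref{cocycle} are those of \cite[Section~3]{DZ} and \cite[Section~6]{Zickert}. Our argument does not produce the explicit cocycles for $n\geq3$, which have applications of their own in~\cite{GTZ}.
\end{remark}

\section{Preliminaries}\label{prelim}
All fields have characteristic zero. Groups are discrete, and homology has integer coefficients. For an abelian group $A$, the group $\wedge^2(A)$ is the quotient of $A\otimes A$ by the elements $a\otimes b+b\otimes a$.

\subsection{Bloch groups}
The pre-Bloch group $\Pre(F)$ has generators $[z]$ for $z\in F\setminus\{0,1\}$, subject to the five term relations
\[[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]=0,\qquad x\neq y.\]
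The Bloch group $\B(F)$ is the kernel of the map $\Pre(F)\to\wedge^2(F^*)$, $[z]\mapsto z\wedge(1-z)$.

The following definitions are those of \cite{Zickert}. Fix an extension of abelian groups
\[0\to\Z\to E\xrightarrow{\ \pi\ }F^*\to0,\]
and write $t\in E$ for the image of $1\in\Z$. A \emph{flattening} is a pair $(e,f)\in E\times E$ with $\pi(e)+\pi(f)=1$.

\begin{defn}
The group $\widehat\Pre_E(F)$ has a generator $[e,f]$ for each flattening, and a relation $\sum_{i=0}^4(-1)^i[e_i,f_i]=0$ for any five flattenings with
\begin{equation}\label{five}
\begin{gathered}
e_2=e_1-e_0,\qquad e_4=f_0-f_1,\qquad e_3=e_2+e_4,\\
f_3=f_2-f_1,\qquad f_4=f_3+e_0.
\end{gathered}
\end{equation}
The \emph{extended Bloch group} $\widehat\B_E(F)$ is the kernel of $\widehat\nu\colon\widehat\Pre_E(F)\to\wedge^2(E)$, $[e,f]\mapsto e\wedge f$.
\end{defn}

The map $\widehat\nu$ is well defined, since \eqref{five} gives $\sum(-1)^ie_i\wedge f_i=e_0\wedge e_4+e_4\wedge e_0=0$. The entries $x_0,\dots,x_4$ of a five term relation satisfy the multiplicative form of \eqref{five}, with $x_i$ and $1-x_i$ in place of $e_i$ and $f_i$. Hence any three flattenings $(e_i,f_i)$, $i=0,1,2$, with $e_2=e_1-e_0$ extend uniquely to a solution of \eqref{five}, and the solutions project onto the set of five term relations. In particular, $[e,f]\mapsto[\pi(e)]$ defines homomorphisms $\widehat\Pre_E(F)\to\Pre(F)$ and $\widehat\B_E(F)\to\B(F)$, both denoted $\pi$.

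Let $E'$ be an extension of $F'^*$ by $\Z$. A \emph{covering} of an embedding $\tau\colon F\to F'$ is a homomorphism $\Psi\colon E\to E'$ with $\pi\Psi=\tau\pi$. Applying $\Psi$ to flattenings gives a map $\Psi_*\colon\widehat\B_E(F)\to\widehat\B_{E'}(F')$. For the field $\C$ we always take the extension $\exp\colon\C\to\C^*$, and we drop it from the notation.

\subsection{Free fields}\label{freesection}
A field $F$ is \emph{free} if $\mu_F$ is finite and $F^*/\mu_F$ is free abelian. Number fields are free, by the unit theorem and unique factorization of ideals. An extension $E$ is \emph{primitive} if it is torsion free.

Let $F$ be free. Writing $F^*=\mu_F\times A$, we see that it has a primitive extension $\Z\times A$. Every primitive $E$ is free abelian, since $\pi^{-1}(\mu_F)$ and $F^*/\mu_F$ are. Thus, for primitive $E$ and arbitrary $E'$, every embedding $F\to F'$ has a covering $E\to E'$.

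The group $\widehat\B(F)$ is the inverse limit of the groups $\widehat\B_E(F)$, for $E$ primitive, along the maps induced by coverings of the identity. Embeddings and automorphisms act through their coverings. This definition presupposes that $\Psi_*$ depends only on the embedding that $\Psi$ covers. We do not assume this. For the fields of Theorem~\ref{mainthm} it is proved in Section~\ref{stepthree}.

\subsection{Suslin's theorems}
Let $h\colon K_3(F)=\pi_3(B\GL(F)^+)\to H_3(\GL(F))$ be the Hurewicz map. The group $K_3^{\ind}(F)$ is the quotient of $K_3(F)$ by the products $\{a,b,c\}$ of elements of $K_1(F)=F^*$.

Let $T_n\subset\GL(n,F)$ be the diagonal subgroup. Let $D(F)\subset H_3(\GL(F))$ be the subgroup generated by the images of $H_3(\Z^3)$ under all homomorphisms $\Z^3\to T_3$.

\begin{thm}[{Suslin~\cite[Theorem~3.4 and Corollary~2.7.2]{Suslin1046}}]\label{stability}
The group $H_3(\GL(F))$ is the sum of $D(F)$ and the image of $H_3(\GL(2,F))$.\qed
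\end{thm}

Tuples of distinct points of $P^1(F)$ span a resolution of $\Z$ by $\GL(2,F)$--modules. Sending the orbit of $(0,\infty,1,z)$ to $[z]$ therefore defines a homomorphism $H_3(\GL(2,F))\to\Pre(F)$, the \emph{cross-ratio map}. For the four points spanned by vectors $v_0,\dots,v_3\in F^2$ we have
\begin{equation}\label{crossratio}
z=\frac{\det(v_0,v_3)\det(v_1,v_2)}{\det(v_0,v_2)\det(v_1,v_3)},\qquad
1-z=\frac{\det(v_0,v_1)\det(v_2,v_3)}{\det(v_0,v_2)\det(v_1,v_3)}.
\end{equation}

\begin{thm}[Suslin~\cite{Suslin}]\label{suslin}
There is a homomorphism $\psi\colon H_3(\GL(F))\to\B(F)$ with the following properties.
\begin{enumerate}[(i)]
\item On $H_3(\GL(2,F))$ it is the cross-ratio map.
\item It vanishes on $H_3(T_3)$, hence on $D(F)$, and on $H_3$ of the group of monomial matrices in $\GL(2,F)$.
\item The map $\psi h$ induces a surjection $K_3^{\ind}(F)\to\B(F)$. If $\mu_F$ is finite, the kernel has order $2|\mu_F|$.\qed
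\end{enumerate}
\end{thm}

These are Theorem~2.1, Lemma~3.4, Proposition~3.1 and Theorem~5.2 of \cite{Suslin}. An exposition is given in Weibel~\cite[Section~VI.5]{Weibel}.

\subsection{The Cheeger--Chern--Simons class}
Since $\C/4\pi^2\Z$ is divisible, we may view the class $\hat c_2\in H^3(\GL(\C);\C/4\pi^2\Z)$ as a homomorphism on $H_3(\GL(\C))$. The \emph{regulator} of an embedding $\sigma\colon F\to\C$ is the map $\hat c_2\sigma_*h$ on $K_3(F)$.

\begin{thm}[Cheeger--Simons~\cite{CS}]\label{ccs}
Let $\Gamma$ be a group.
\begin{enumerate}[(i)]
\item For a representation $\rho\colon\Gamma\to\GL(n,\C)$, the Bockstein of $\rho^*\hat c_2$ in the group $H^4(\Gamma;4\pi^2\Z)\cong H^4(\Gamma;\Z)$ is, up to sign, the Chern class $c_2(\rho)$.
\item If $\rho_s\colon\Gamma\to\GL(n,\C)$, $s\in[0,1]$, are representations such that each $\rho_s(\gamma)$ is smooth in $s$, then the map $\hat c_2\rho_{s*}$ on $H_3(\Gamma)$ is independent of $s$.\qed
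\end{enumerate}
\end{thm}

Part (ii) is known as \emph{rigidity}. It is usually stated for flat bundles over a manifold. This implies the form above, because every class in $H_3(\Gamma)$ is carried by a closed oriented $3$--manifold.

For six elements $c=(c_{ij})_{0\leq i<j\leq3}$ of an abelian group, put
\begin{equation}\label{fl}
e(c)=c_{03}+c_{12}-c_{02}-c_{13},\qquad f(c)=c_{01}+c_{23}-c_{02}-c_{13}.
\end{equation}

\begin{thm}[{Goette--Zickert~\cite[Lemma~2.2 and Theorem~4.1]{GZ}}]\label{gz}
The extended Rogers dilogarithm defines a homomorphism $R\colon\widehat\Pre(\C)\to\C/4\pi^2\Z$. On the complex of tuples in $\SL(2,\C)$ whose first columns $v_i$ are pairwise independent, $\hat c_2$ is represented by the cocycle
\[(g_0,g_1,g_2,g_3)\mapsto R[e(c),f(c)],\qquad c_{ij}=\log\det(v_i,v_j),\]
where $\log$ is the principal branch.\qed
\end{thm}

The coordinates used in \cite{GZ} are $(e,-f)$. After this change of sign, the lifted five term relations of \cite{GZ} are the solutions of \eqref{five}; compare \cite[(3.1)]{GZ}. We include a proof of the following well known fact.

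\begin{lemma}\label{toral}
For any embedding $\sigma\colon F\to\C$, the map $\hat c_2\sigma_*$ vanishes on $D(F)$ and on all classes $h\{a,b,c\}$.
\end{lemma}
\begin{proof}
A homomorphism $\Z^3\to(\C^*)^n$ can be deformed to the trivial one. By rigidity, $\hat c_2\sigma_*$ therefore kills the image of $H_3(\Z^3)$ under any homomorphism $\Z^3\to T_n$. This covers $D(F)$.

Let $X=(S^1)^3$, and regard $a,b,c$ as characters of the three factors of $\pi_1(X)=\Z^3$. By the definition of the product (Loday~\cite{Loday}), the composition $\xi$ of the collapse map $X\to S^3$ with $\{a,b,c\}$ is the class of the virtual representation $(a-1)(b-1)(c-1)$. Hence $\alpha=\beta+\xi$ in $[X,B\GL(F)^+]$, where $\alpha=abc\oplus a\oplus b\oplus c$ and $\beta=ab\oplus bc\oplus ca\oplus1$. As $\xi_*$ is zero on $H_1$ and $H_2$, we get $h\{a,b,c\}=\alpha_*[X]-\beta_*[X]$, and the first paragraph applies.
\end{proof}

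\section{The kernel of the projection to the Bloch group}\label{kernelsection}
We need only one fact about the structure of $\widehat\B_E(F)$, namely an upper bound.

\begin{lemma}\label{kernel}
If $\mu_F$ is finite, the kernel of $\pi\colon\widehat\B_E(F)\to\B(F)$ has at most $2|\mu_F|$ elements.
\end{lemma}
\begin{proof}
Put $\delta(e,f)=[e,f+t]-[e,f]$. Adding $t$ to each of $f_0,f_1,f_2$ in a solution of \eqref{five} gives another solution. Subtracting the two relations, we find
\[\delta(e_0,f_0)+\delta(e_2,f_2)=\delta(e_1,f_1)\]
for any three flattenings with $e_0+e_2=e_1$. Here $f_0$ can be varied on its own, so $\delta(e,f)$ is a function $\chi(e)$ of $e\in E\setminus\Z t$. It is additive wherever it is defined.

For arbitrary $a\in E$, set $\chi(a)=\chi(a+b)-\chi(b)$, where $b,a+b\notin\Z t$. Passing from $b$ to another choice $b'$ with $b'-b\notin\Z t$ changes both terms by $\chi(b'-b)$. Since $F^*$ is infinite, any two choices can be compared with a third in this way. So the formula is independent of $b$, and it extends $\chi$ to a homomorphism $E\to\widehat\Pre_E(F)$.

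If $\big((e_i,f_i)\big)_i$ solves \eqref{five}, then so does
\[\big((f_1,e_1),(f_0,e_0),(e_4,f_4),(e_3,f_3),(e_2,f_2)\big).\]
Subtracting gives $[e_0,f_0]+[f_0,e_0]=[e_1,f_1]+[f_1,e_1]$ whenever $\pi(e_0)\neq\pi(e_1)$. Thus $[e,f]+[f,e]$ is the same for all flattenings, and we have
\begin{equation}\label{shifts}
[e,f+t]-[e,f]=\chi(e),\qquad[e+t,f]-[e,f]=-\chi(f).
\end{equation}
Computing $[e+t,f+t]-[e,f]$ in the two possible orders, we obtain $\chi(e)-\chi(f+t)=\chi(e+t)-\chi(f)$. Hence $\chi(2t)=0$.

By \eqref{shifts}, the class of $[e,f]$ modulo $\chi(E)$ depends only on $\pi(e)$. As all five term relations lift, the kernel of $\widehat\Pre_E(F)\to\Pre(F)$ is $\chi(E)$. Now $\widehat\nu\chi(a)=a\wedge t$. If this vanishes, then $a$ is a multiple of $t$ in $E\otimes\Q$, so $\pi(a)\in\mu_F$. The kernel in the lemma thus lies in the image under $\chi$ of $\pi^{-1}(\mu_F)/2\Z t$, a group of order $2|\mu_F|$.
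\end{proof}

\section{Flattenings and a central extension of $\GL(2,F)$}\label{cocyclesection}
Consider the group
\[G_E=\{(g,d)\in\GL(2,F)\times E\mid\det g=\pi(d)\}.\]
It is a central extension of $\GL(2,F)$ by $\Z$, and it contains $\SL(2,F)$ as the subgroup where $d=0$. Let $j\colon G_E\to\GL(F)$ be the map $(g,d)\mapsto g$. A covering $\Psi\colon E\to E'$ of $\tau$ induces a homomorphism $G_E\to G_{E'}$, $(g,d)\mapsto(\tau g,\Psi d)$, which we also denote by $\Psi$.

Let $\Gamma$ be $G_E$ or $\SL(2,F)$. We build the choice of logarithms into a resolution.

\begin{defn}
Let $C_n(\Gamma)$ be the free abelian group on the symbols $(\gamma_0,\dots,\gamma_n;c)$, where $\gamma_i=(g_i,d_i)\in\Gamma$, the first columns $v_i$ of the $g_i$ are pairwise independent, and $c=(c_{ik})_{i<k}$ is a family in $E$ with $\pi(c_{ik})=\det(v_i,v_k)$. The boundary is the alternating sum of the maps omitting one index. An element $(g,d)\in\Gamma$ acts by multiplying each $\gamma_i$ on the left and adding $d$ to each $c_{ik}$.
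\end{defn}

The action on the symbols is free. Given a cycle of the augmented complex, choose $\gamma\in\Gamma$ whose first column $v$ is independent of each first column $w$ occurring in the cycle, and choose one lift of $\det(v,w)$ for each $w$. Inserting $\gamma$ in front of every symbol, with these lifts, gives a chain whose boundary is the given cycle. So $C_*(\Gamma)$ is a free resolution of $\Z$, and its coinvariants compute $H_*(\Gamma)$.

For a generator of $C_3(\Gamma)$, the pair $(e(c),f(c))$ of \eqref{fl} is a flattening, by \eqref{crossratio}. It is unchanged by any substitution of the form
\begin{equation}\label{gauge}
c_{ik}\mapsto c_{ik}+d+a_i+a_k.
\end{equation}
In particular it is $\Gamma$--invariant.

\begin{lemma}\label{cocycle}
The map $(\gamma_0,\dots,\gamma_3;c)\mapsto[e(c),f(c)]$ induces a homomorphism $\Lambda\colon H_3(\Gamma)\to\widehat\B_E(F)$.
\end{lemma}
\begin{proof}
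The five faces of a generator of $C_4(\Gamma)$ have the flattenings
\begin{align*}
e_0&=c_{14}+c_{23}-c_{13}-c_{24},&f_0&=c_{12}+c_{34}-c_{13}-c_{24},\\
e_1&=c_{04}+c_{23}-c_{03}-c_{24},&f_1&=c_{02}+c_{34}-c_{03}-c_{24},\\
e_2&=c_{04}+c_{13}-c_{03}-c_{14},&f_2&=c_{01}+c_{34}-c_{03}-c_{14},\\
e_3&=c_{04}+c_{12}-c_{02}-c_{14},&f_3&=c_{01}+c_{24}-c_{02}-c_{14},\\
e_4&=c_{03}+c_{12}-c_{02}-c_{13},&f_4&=c_{01}+c_{23}-c_{02}-c_{13}.
\end{align*}
These satisfy \eqref{five}, so boundaries map to zero in $\widehat\Pre_E(F)$.

Let $\omega\colon C_2(\Gamma)\to\wedge^2(E)$ be the $\Gamma$--invariant map sending a generator to $(c_{01}-c_{02})\wedge(c_{12}-c_{02})$. For a generator of $C_3(\Gamma)$, put
\[p=c_{12}-c_{13},\quad q=c_{23}-c_{13},\quad r=c_{03}-c_{02},\quad u=c_{01}-c_{02},\quad w=c_{13}-c_{03}.\]
The value of $\omega$ on its boundary is
\[p\wedge q+r\wedge(q+w)+(u-r)\wedge w-u\wedge(p+w+r)=(p+r)\wedge(q+u),\]
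which is $e(c)\wedge f(c)$. Hence cycles in the coinvariants map to the kernel of $\widehat\nu$.
\end{proof}

\begin{prop}\label{compatible}
The following identities hold on $H_3(G_E)$.
\begin{enumerate}[(i)]
\item $\Psi_*\Lambda=\Lambda\Psi_*$ for every covering $\Psi\colon E\to E'$.
\item $\pi\Lambda=\psi j_*$.
\item $R\,\ell_*\Lambda=\hat c_2\sigma_*j_*$ for every covering $\ell\colon E\to\C$ of an embedding $\sigma\colon F\to\C$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case we use that the map on homology induced by a group homomorphism can be computed from any equivariant, augmentation preserving map of resolutions. For (i), apply $\Psi$ to all $\gamma_i$ and $c_{ik}$. For (ii), send a generator to the tuple of points of $P^1(F)$ spanned by the $v_i$, and use \eqref{crossratio} and Theorem~\ref{suslin}(i).

For (iii), consider the representations
\[\rho_s\colon G_E\to\GL(2,\C),\qquad\rho_s(g,d)=\exp\big(-s\,\ell(d)/2\big)\,\sigma(g),\qquad s\in[0,1].\]
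Then $\rho_0=\sigma j$, and $\rho_1$ has image in $\SL(2,\C)$. The formulas
\[\gamma_i\mapsto\rho_1(\gamma_i),\qquad c_{ik}\mapsto\ell(c_{ik})-\tfrac12\ell(d_i)-\tfrac12\ell(d_k)\]
define a $\rho_1$--equivariant chain map $C_*(G_E)\to C_*(\SL(2,\C))$. By the invariance under \eqref{gauge}, it acts on flattenings as $\ell$ does. Thus $\ell_*\Lambda=\Lambda\rho_{1*}$.

The complex in Theorem~\ref{gz} is the subresolution of $C_*(\SL(2,\C))$ in which all $c_{ik}$ are principal logarithms. So that theorem says that $R\Lambda=\hat c_2$ on $H_3(\SL(2,\C))$. By rigidity,
\[R\,\ell_*\Lambda=\hat c_2\rho_{1*}=\hat c_2\rho_{0*}=\hat c_2\sigma_*j_*.\qedhere\]
\end{proof}

\section{Comparison with algebraic $K$--theory}\label{Ksection}
We now prove Theorem~\ref{mainthm}. Let $F$ be a free field with an embedding $\sigma\colon F\to\C$, and put $m=|\mu_F|$. Choose a primitive extension $E$ and a covering $\ell\colon E\to\C$ of $\sigma$. Let $W=\B(F)\times\C/4\pi^2\Z$, and define
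\begin{align*}
\Phi&=(\psi,\hat c_2\sigma_*)\colon H_3(\GL(F))\to W,\\
\Phi_K&=\Phi h\colon K_3^{\ind}(F)\to W,\\
\Phi_B&=(\pi,R\,\ell_*)\colon\widehat\B_E(F)\to W.
\end{align*}
By Theorem~\ref{suslin} and Lemma~\ref{toral}, the map $\Phi_K$ is well defined and $\Phi$ vanishes on $D(F)$. By Proposition~\ref{compatible},
\begin{equation}\label{key}
\Phi_B\Lambda=\Phi j_*\quad\text{on }H_3(G_E).
\end{equation}
We first show that the image of $\Phi_K$ lies in that of $\Phi_B$. We then show that both maps are injective and that the images are equal. Finally we check naturality.

\subsection{Step one: Lifting $K_3(F)$ to $H_3(G_E)$}

\begin{lemma}\label{lift}
For each $x\in K_3(F)$ there is a class $y\in H_3(G_E)$ such that $h(x)-j_*(y)\in D(F)$. Any such $y$ satisfies $\Phi_K(x)=\Phi_B\Lambda(y)$.
\end{lemma}
\begin{proof}
Let $\iota\colon\GL(2,F)\to\GL(F)$ be the inclusion. By Theorem~\ref{stability} there is a class $z\in H_3(\GL(2,F))$ with $h(x)-\iota_*(z)\in D(F)$. We show that $z$ lifts to $G_E$.

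Let $\varepsilon\in H^2(\GL(F);\Z)$ be the pullback of the class of $E$ along the determinant. The central extension $G_E$ has class $\iota^*\varepsilon$, so there is an exact Gysin sequence
\[H_3(G_E)\to H_3(\GL(2,F))\xrightarrow{\ \iota^*\varepsilon\,\cap\ }H_1(\GL(2,F)).\]
Cap product with $\varepsilon$ kills $h(x)$, because $H^2(S^3;\Z)=0$. It also kills $D(F)$: every homomorphism $\Z^3\to F^*$ lifts to $E$, so $\varepsilon$ pulls back to zero on $\Z^3$. Hence $\iota_*(\iota^*\varepsilon\cap z)=\varepsilon\cap\iota_*(z)=0$. On $H_1$ the map $\iota_*$ is the identity of $F^*$. Thus $\iota^*\varepsilon\cap z=0$, and $z$ lifts.

The last assertion follows from \eqref{key}, as $\Phi$ vanishes on $D(F)$.
\end{proof}

\begin{remark}
Hutchinson--Tao~\cite[Lemma~5.1]{HT} proved that already $H_3(\SL(2,F))$ surjects onto $K_3^{\ind}(F)$. Their argument uses Milnor--Witt $K$--theory and the Milnor conjecture. Working with $G_E$ lets us do without this result.
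\end{remark}

\subsection{Step two: A binary dihedral group}
Let $Q\subset\SL(2,F)$ be the group of monomial matrices whose nonzero entries lie in $\mu_F$. It has order $2m$. Let $N\subset W$ be the image of $H_3(Q)$ under $\Phi$.

\begin{lemma}\label{dihedral}
The group $N$ lies in $0\times\C/4\pi^2\Z$ and has at least $2m$ elements.
\end{lemma}
\begin{proof}
The first claim follows from Theorem~\ref{suslin}(ii). The embedding $\sigma$ takes $Q$ into $\SU(2)$, so $Q$ acts freely on $S^3$. The associated sphere bundle over $BQ$ has total space homotopy equivalent to $S^3/Q$, and its Euler class is $c_2=c_2(\sigma|_Q)$. In the Gysin sequence
\[H^3(S^3/Q;\Z)\to H^0(Q;\Z)\xrightarrow{\ c_2\ }H^4(Q;\Z),\]
the first map is multiplication by the degree $2m$ of $S^3\to S^3/Q$. So $c_2$ has order $2m$. The restriction of $\hat c_2$ to $Q$ is annihilated by $|N|$, and by Theorem~\ref{ccs}(i) so is $c_2$. Hence $2m$ divides $|N|$.
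\end{proof}

\begin{prop}\label{sameimage}
The maps $\Phi_K$ and $\Phi_B$ are injective and have the same image.
\end{prop}
\begin{proof}
Both images contain $N$. For $\Phi_B$ this follows from \eqref{key}, since $Q\subset G_E$. For $\Phi_K$, note that $Q\subset\SL(F)$, and that the Hurewicz map $\pi_3(B\SL(F)^+)\to H_3(\SL(F))$ is onto because $B\SL(F)^+$ is simply connected.

Let $\phi$ be either of the two maps, and let $A$ be the kernel of its first component. By Theorem~\ref{suslin}(iii) or Lemma~\ref{kernel}, we have $|A|\leq2m$. By Lemma~\ref{dihedral}, $\phi(A)$ contains $N$, which has at least $2m$ elements. So $\phi$ maps $A$ bijectively onto $N$. It follows that $\phi$ is injective, and that its image meets $0\times\C/4\pi^2\Z$ exactly in $N$.

By Lemma~\ref{lift}, the image of $\Phi_K$ is contained in the image of $\Phi_B$. The projection to $\B(F)$ has kernel $N$ on both images, and it is surjective on the smaller one by Theorem~\ref{suslin}(iii). Hence the images are equal.
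\end{proof}

\begin{remark}
The proof identifies $\widetilde{\mu_F}$ with the image of $H_3(Q)$. For an earlier description of this kind, using a cyclic subgroup of $\SL(2,F)$, see Cuitun Coronado--Hutchinson~\cite[Section~6]{CH}.
\end{remark}

\subsection{Step three: Naturality}\label{stepthree}
Proposition~\ref{sameimage} gives an isomorphism
\[\widehat\lambda_E=\Phi_B^{-1}\Phi_K\colon K_3^{\ind}(F)\to\widehat\B_E(F).\]
By Lemma~\ref{lift}, it is determined by the rule
\begin{equation}\label{rule}
\widehat\lambda_E(x)=\Lambda(y)\quad\text{whenever }h(x)-j_*(y)\in D(F).
\end{equation}
This rule involves neither $\sigma$ nor $\ell$. So $\widehat\lambda_E$ is independent of both, and the identities
\begin{equation}\label{regulators}
\pi\widehat\lambda_E=\psi h,\qquad R\,\ell_*\widehat\lambda_E=\hat c_2\sigma_*h
\end{equation}
hold for every complex embedding $\sigma$ and every covering $\ell$ of it.

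Let $F'$ be another free field that embeds in $\C$, let $E'$ be a primitive extension of $F'^*$, and let $\Psi\colon E\to E'$ cover an embedding $\tau\colon F\to F'$. If $h(x)-j_*(y)\in D(F)$, then applying $\tau_*$ gives $h(\tau_*x)-j_*(\Psi_*y)\in D(F')$. By \eqref{rule} and Proposition~\ref{compatible}(i),
\begin{equation}\label{natural}
\widehat\lambda_{E'}\,\tau_*=\Psi_*\,\widehat\lambda_E.
\end{equation}
Since $\widehat\lambda_E$ is bijective, $\Psi_*$ depends only on $\tau$, as was promised in Section~\ref{freesection}.

Taking $\tau$ to be the identity in \eqref{natural}, we see that the maps in the limit defining $\widehat\B(F)$ are isomorphisms compatible with the $\widehat\lambda_E$. The $\widehat\lambda_E$ therefore combine to an isomorphism
\[\widehat\lambda\colon K_3^{\ind}(F)\cong\widehat\B(F).\]
By \eqref{natural} it commutes with all embeddings, and in particular with the automorphisms of $F$. By \eqref{regulators} it lifts Suslin's map and carries each regulator to the dilogarithm. This proves Theorem~\ref{mainthm}.\qed

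\end{document}
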